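\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{situation}[theorem]{Situation}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\DeclareMathOperator{\Spec}{Spec}
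\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{A characterisation of smooth weighted blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper tame morphism of smooth algebraic stacks which is an isomorphism away from a smooth divisor is a weighted blowup along a smooth centre. This answers a question of Abramovich, previously settled for representable morphisms and for surfaces. The result holds in all dimensions, over any noetherian base, and without projectivity hypotheses.
\end{abstract}
\maketitle

\section{Introduction}
Weighted blowups are among the basic birational operations on algebraic stacks. They drive the resolution algorithm of \cite{ATW}, and they relate different compactifications of moduli of curves \cite{ADIMOP}. Their general theory is developed in \cite{QR}.

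In practice one is often handed a morphism and would like to know whether it is a weighted blowup. For complex manifolds, Moishezon \cite{Moishezon} showed that a modification contracting a smooth divisor onto a smooth centre is the blowup of that centre. Abramovich asked whether, for smooth Deligne--Mumford stacks, such a morphism must be a weighted blowup (see \cite[Question 1.1]{GK}). We show that it must.

Let $E$ be an effective Cartier divisor on an algebraic stack $\cX$. By a \emph{contraction of $E$} we mean a proper morphism $f:\cX\to\cZ$ which restricts to an isomorphism $\cX\setminus E\to \cZ\setminus f(E)$. We call $f$ \emph{tame} if its relative inertia is finite with linearly reductive geometric fibres. This is automatic for Deligne--Mumford stacks in characteristic zero.

\begin{theorem}\label{thm-main}
Let $\cX$ and $\cZ$ be algebraic stacks, smooth over a noetherian scheme $T$. Let $E\subseteq\cX$ be an effective Cartier divisor which is smooth over $T$, and let $f:\cX\to\cZ$ be a tame contraction of $E$. Then the sheaves $\cI_N=f_*\cO_{\cX}(-NE)$, $N\geq 0$, form a smooth weighted centre on $\cZ$, and there is an isomorphism
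\[\cX\cong\Bl_{\cI_\bullet}\cZ\]
over $\cZ$ which identifies $E$ with the exceptional divisor.
\end{theorem}

Two cases of Theorem \ref{thm-main} were proved by Ghosh and Klingner \cite{GK}: that of representable $f$, and that of surfaces. They work with Deligne--Mumford stacks over $\mathbb{C}$, and assume that $f(E)$ is smooth and that $f$ is projective on coarse spaces. In both cases they first identify the exceptional divisor, by the Kobayashi--Ochiai theorem or by classifying simply connected stacky curves. To continue in this way one would need a characterisation of weighted projective stacks, with no advance knowledge of the weights.

We argue instead at a single point of $E$. Let $B\to\cX$ be the $\Gm$-torsor on which $E$ is cut out by a function $s$. If the theorem is true, then $B$ is the spectrum of an extended Rees algebra with its vertex removed, and the weights can be read off at the missing vertex. Take local coordinates $x_1,\dots,x_n$ on $\cZ$, and let $r$ be the largest order of a relative stabiliser. Our main observation is that the formal translations
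\[x_i\mapsto x_i+s^r\xi_i\]
are regular on $B$. These are just large enough to move a point with stabiliser $\mu_r$ to where the vertex ought to be. The complete local ring at such a point therefore carries a grading, and this grading produces both the centre and the weights.

Since smoothness is needed at only one point, the method also gives the following criterion.

\begin{theorem}\label{thm-point}
Let $Z$ be a smooth variety over an algebraically closed field, and let $f:\cX\to Z$ be a contraction of a normal divisor $E$. Assume that the stabilisers of $\cX$ act faithfully on the fibres of $\cO_{\cX}(E)$. Let $o\in f(E)$ be a closed point. Suppose that, among the closed points of $f^{-1}(o)$ whose stabiliser has the largest order, there is one at which $E$ is smooth. Then over a neighbourhood of $o$, the morphism $f$ is the blowup of a smooth weighted centre, with exceptional divisor $E$.
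\end{theorem}

\begin{example}
The choice of point in Theorem \ref{thm-point} matters, even when $\cX$ is smooth. Let $q$ be a nondegenerate complex quadratic form in $n\geq3$ variables, and put
\[B=\Spec \mathbb{C}[s,X_1,\dots,X_n,W]/(q(X)-sW)\setminus V(X_1,\dots,X_n,W),\]
where $s,X_i,W$ have weights $-1,1,3$. The smooth Deligne--Mumford stack $\cX=[B/\Gm]$ is the strict transform of the graph of $q$ in the $(1,\dots,1,3)$-blowup of $\A^{n+1}$. The functions $sX_i$ define a contraction $\cX\to\A^n$ of $E=V(s)$ to the origin. Here $E$ is a quadric cone. It is normal, and it is singular exactly at the unique point with nontrivial stabiliser. So $\cX$ is not the blowup of a smooth weighted centre.

Tameness cannot be dropped from Theorem \ref{thm-main} either. In characteristic $p$, let $\Z/p$ act on $\mathbb{P}^1$ by translations. The map from $[\mathbb{P}^1/(\Z/p)]$ to its coarse space is a contraction of the smooth divisor at infinity, but the stabiliser there is not a subgroup of $\Gm$.
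\end{example}

\subsection{Related Results}
For varieties, an algebraic version of Moishezon's theorem is due to Ein and Shepherd-Barron \cite{ES}. For terminal threefolds, Kawakita \cite{Kawakita} and Kawamata \cite{Kawamata} proved that divisorial contractions to smooth points and to terminal quotient points, respectively, are weighted blowups. Theorem \ref{thm-main} and Corollary \ref{cor-quotient} reach conclusions of the same kind in every dimension, with orbifold smoothness in place of terminality.

Arena, Di Lorenzo, Inchiostro, Mathur, Obinna and Pernice \cite[Theorem 1.1]{ADIMOP} consider a divisor in a smooth tame separated Deligne--Mumford stack. They show that it can be blown down to a smooth stack if it is a weighted projective bundle of positive relative dimension whose normal bundle is $\cO(-1)$, up to a twist from the base. Theorem \ref{thm-main} shows that these conditions are also necessary.

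When $f$ is a projective contraction to a point over $\mathbb{C}$, the cone over $E$ is an isolated Fano cone singularity. Li and Zhou \cite{LZ} study such cones by means of orbifold rational curves, and propose a characterisation of weighted projective spaces in those terms. We do not use their results. The principle that a derivation of negative degree can force a cone to be smooth goes back to Mori--Sumihiro \cite{MS} and Wahl \cite{Wahl}, and taking the leading term of an additive group action is a standard device, see \cite{DHM}. The presentation of weighted blowups by extended Rees algebras is taken from \cite{QR, Wlo}. To pass from a field to a general base we use O.~Li's computation of the cohomology of line bundles on a weighted blowup \cite{Li}.

\section{Preliminaries}
All algebraic stacks are quasi-separated and locally of finite type over a noetherian scheme $T$.

\subsection{Smooth Weighted Centres}
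Given elements $g=(g_1,\dots,g_c)$ of a ring $S$ and positive integers $w=(w_1,\dots,w_c)$, we write $I_N(g,w)$ for the ideal generated by the monomials $g_1^{a_1}\cdots g_c^{a_c}$ with $\sum a_iw_i\geq N$.

\begin{definition}
Let $\cZ$ be smooth over $T$. A sequence of ideals $\cI_\bullet=(\cI_N)_{N\geq0}$ is a \emph{smooth weighted centre} if $\cZ$ has a smooth cover by affine schemes $Z$, on each of which either every $\cI_N$ is the unit ideal, or $\cI_\bullet=I_\bullet(g,w)$ for some smooth morphism $g:Z\to\A^c_T$ with $c\geq1$.

Put $\cI_N=\cO_{\cZ}$ for $N<0$, and grade the extended Rees algebra $\bigoplus_{N\in\Z}\cI_Ns^{-N}$ by $N$. The \emph{weighted blowup} $\Bl_{\cI_\bullet}\cZ$ is obtained from its spectrum by removing the common zeros of the elements of positive degree and taking the stack quotient by $\Gm$. The \emph{exceptional divisor} is $V(s)$.
\end{definition}

The weighted blowup is proper over $\cZ$ by \cite[Proposition 1.6.1]{QR}.

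\begin{example}\label{eg-local}
Let $Z=\Spec S$ and let $g:Z\to\A^c_T$ be smooth. By \cite[Proposition 5.2.2]{QR}, the spectrum of the extended Rees algebra of $I_\bullet(g,w)$ is
\[B(g,w)=\Spec S[s,X_1,\dots,X_c]/(g_1-s^{w_1}X_1,\dots,g_c-s^{w_c}X_c).\]
This is smooth over $\A^{c+1}_T$, hence over $T$. The weighted blowup is $\Bl(g,w)=[B_+(g,w)/\Gm]$, where $B_+(g,w)$ is the complement of $V(X_1,\dots,X_c)$. We have $V(s)=V(g)\times\A^c$. If $T$ is the spectrum of a field and both $Z$ and $V(g)$ are irreducible, then the order of $h\in S\setminus\{0\}$ along $V(s)$ is the largest $N$ with $h\in I_N(g,w)$.
\end{example}

\begin{lemma}[{\cite[\S3]{Li}}]\label{lemma-cohomology}
In Example \ref{eg-local}, let $E$ be the exceptional divisor. For every $N\geq0$ we have $H^0(\Bl(g,w),\cO(-NE))=I_N(g,w)$, and the higher cohomology groups vanish.
\end{lemma}

We will need some freedom in the choice of $g$.

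\begin{lemma}\label{lemma-coordinates}
Let $(S,\fm)$ be a noetherian local ring, let $u_1,\dots,u_c\in\fm$, and let $g_i\in I_{w_i}(u,w)$ for $1\leq i\leq c$. If the $g_i$ are linearly independent in $\fm/\fm^2$, then $I_\bullet(g,w)=I_\bullet(u,w)$.
\end{lemma}
\begin{proof}
Write $I_N=I_N(u,w)$, so that $I_N(g,w)\subseteq I_N$. We have $g_i=\sum_{w_j\geq w_i}a_{ij}u_j+b_i$, where $b_i$ is an $S$-linear combination of monomials in $u$ of degree at least $2$ and weight at least $w_i$. The block triangular matrix $(a_{ij})$ is invertible by hypothesis, hence so are its diagonal blocks. In $\bigoplus I_N/I_{N+1}$, the class of $g_i$ in degree $w_i$ is $\sum_{w_j=w_i}a_{ij}u_j$ plus a polynomial in the $u_j$ of smaller weight. By induction on the weight, these classes generate $\bigoplus I_N/I_{N+1}$ over $S/I_1$. Thus $I_N=I_N(g,w)+I_M$ for all $M\geq N$. Since $I_M\subseteq\fm^{\lfloor M/\max w_i\rfloor}$, Krull's intersection theorem gives $I_N=I_N(g,w)$.
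\end{proof}

\subsection{The Torsor of a Contraction}
Let $f:\cX\to Z=\Spec S$ be a contraction of $E$, and write $C=f(E)$. Consider the $\Gm$-torsor
\[B=\Spec_{\cX}\bigoplus_{N\in\Z}\cO_{\cX}(-NE)s^{-N}\longrightarrow\cX.\]
The function $s$ has weight $-1$, and $Y=V(s)$ is the preimage of $E$. We have $B\setminus Y=(Z\setminus C)\times\Gm$. As $\cX$ is separated over $Z$, the action of $\Gm$ on $B$ is proper. Put
\[F_N=\{h\in S: f^*h\in H^0(\cX,\cO_{\cX}(-NE))\}.\]
For $h\in F_N$, the function $hs^{-N}$ is regular on $B$ and has weight $N$.

We say that $E$ is \emph{uniformising} if the stabilisers of $\cX$ act faithfully on the fibres of $\cO_{\cX}(E)$, or equivalently if $B$ is an algebraic space. Every geometric stabiliser is then of the form $\mu_m$, so $\cX$ is tame. Only finitely many $m$ occur, and the locus where the stabiliser contains a given $\mu_m$ is closed.

\begin{lemma}\label{lemma-uniformising}
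Suppose that $T$ is the spectrum of an algebraically closed field $k$, that $f$ is tame, and that $\cX$ and $E$ are smooth. Then $E$ is uniformising.
\end{lemma}
\begin{proof}
It suffices to consider a closed point of $E$. Let $G$ be its stabiliser. By the local structure of tame stacks \cite[Theorem 3.2 and Proposition 3.6]{AOV}, after an \'etale base change on the coarse space we may write $\cX=[U/G]$, with our point coming from a $G$-fixed point $u\in U(k)$. The closed immersion $BG\to\cX$ of smooth stacks is a regular immersion. Hence so is its flat pullback $\{u\}\to U$, and $U$ is smooth at $u$. The same applies to the preimage of $E$.

Since $G$ is linearly reductive, we can choose a semi-invariant equation $t_0\in\hat{\cO}_{U,u}$ for this preimage, and extend it to coordinates $t_0,\dots,t_l$ such that the span of $t_1,\dots,t_l$ is $G$-stable. The kernel $H$ of the character of $t_0$ acts trivially on the formal curve $V(t_1,\dots,t_l)$. The generic point of this curve maps to $\cX\setminus E$, where all stabilisers are trivial. Thus $H$ is trivial.
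\end{proof}

If $g_i\in F_{w_i}$ for $1\leq i\leq c$, then $X_i=g_is^{-w_i}$ defines an equivariant morphism
\[\varphi:B\to B(g,w).\]

\begin{lemma}\label{lemma-recognition}
Suppose that $E$ is uniformising and $g:Z\to\A^c_T$ is smooth. If $\varphi$ is \'etale with image in $B_+(g,w)$, then it induces an isomorphism $\cX\to\Bl(g,w)$ taking $E$ to the exceptional divisor.
\end{lemma}
\begin{proof}
The induced morphism is representable, \'etale and proper, hence finite \'etale. It pulls the exceptional divisor back to $E$. On the complements it is an inclusion $Z\setminus C\subseteq Z\setminus V(g)$, which is an equality because the $g_i$ vanish on $C$. So it has degree one over a dense open substack, and therefore everywhere.
\end{proof}

\section{Some estimates for derivatives}
Throughout this section we work in the following setting.

\begin{situation}\label{sit}
Let $k$ be an algebraically closed field. Let $Z=\Spec S$ be a connected $k$-scheme with an \'etale morphism $(x_1,\dots,x_n):Z\to\A^n$, and put $K=\Frac S$. Let $f:\cX\to Z$ be a contraction of a divisor $E$ which is normal, irreducible and uniformising. Let $r$ be the largest order of a stabiliser of $\cX$.
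\end{situation}

The divisor $Y\subseteq B$ is normal, irreducible and Cartier, and its complement is smooth. Hence $B$ is a normal integral algebraic space, with function field $K(s)$. By a \emph{chart} we mean a connected affine scheme $\Spec A$, \'etale over $B$, whose image meets $Y$.

For a chart, the ring $A[1/s]$ is \'etale over $k[s^{\pm1},x_1,\dots,x_n]$. So the Hasse derivatives $D^{(\alpha)}$ with respect to $x_1,\dots,x_n$ act $k[s^{\pm1}]$-linearly on it, compatibly with their action on $S$. Recall that these are the coefficients of the unique ring homomorphism $a\mapsto\sum_\alpha D^{(\alpha)}(a)\xi^\alpha$ which is the identity modulo $\xi$, fixes $k[s^{\pm1}]$, and sends $x_i$ to $x_i+\xi_i$. In characteristic zero, $D^{(\alpha)}=\partial^\alpha/\alpha!$. We will bound their poles along $Y$:

\begin{proposition}\label{prop-translation}
In Situation \ref{sit}, we have $s^{r|\alpha|}D^{(\alpha)}(A)\subseteq A$ for every chart and every multi-index $\alpha$. In particular $D^{(\alpha)}(F_N)\subseteq F_{N-r|\alpha|}$.
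\end{proposition}

Let $v$ be the order of vanishing along $Y$, a valuation of $K(s)$ with $v(s)=1$. Thus $F_N=\{h\in S:v(h)\geq N\}$. For $h\in S\setminus\{0\}$, let $\ini(h)$ be the restriction of $hs^{-v(h)}$ to $Y$. It is a nonzero function of weight $v(h)$. Functions of distinct weights are linearly independent, which has two consequences. First,
\begin{equation}\label{eqn-gauss}
v\Big(\sum_i h_is^i\Big)=\min_i\,(v(h_i)+i)\qquad(h_i\in S).
\end{equation}
Second, the graded ring
\[R=\bigoplus_{N\geq0}R_N,\qquad R_N=F_N/F_{N+1},\]
is a subring of $H^0(Y,\cO_Y)$. We do not know yet that $R$ is finitely generated. However, $\Frac R=k(Y)$. Indeed, an element of $K(s)$ of valuation zero is a quotient of two elements of $S[s^{\pm1}]$ of valuation zero, and these restrict to elements of $R$ by \eqref{eqn-gauss}.

Since $k$ is perfect, we can therefore choose $h_1,\dots,h_n\in S$ such that the $\ini(h_l)$ form a separating transcendence basis of $k(Y)$. Fix one of the coordinates $x_i$, and write $D^{(j)}$ for the $j$-th Hasse derivative in that direction. Let $e\geq0$ be the least real number such that
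\begin{equation}\label{eqn-e}
v(D^{(j)}h_l)\geq v(h_l)-ej\qquad\text{for all }j\geq1\text{ and }1\leq l\leq n.
\end{equation}
As $v\geq0$ on $S$, we have $(v(h_l)-v(D^{(j)}h_l))/j\leq v(h_l)/j$, and the right side tends to zero. So $e$ exists, and if $e>0$ then equality holds in \eqref{eqn-e} for some $j$ and $l$. In particular $e$ is rational.

\begin{lemma}\label{lemma-poles}
For every chart and every $j\geq0$, we have $s^{\lfloor ej\rfloor}D^{(j)}(A)\subseteq A$.
\end{lemma}
\begin{proof}
The ring $A$ is a normal domain and $D^{(j)}$ preserves $A[1/s]$, so it suffices to check this at each minimal prime $\fp$ over $s$. Put $y_l=h_ls^{-v(h_l)}$. The map
\[P=k[s,y_1,\dots,y_n]_{(s)}\longrightarrow A_\fp\]
is an essentially finite type extension of discrete valuation rings, with common uniformiser $s$ and finite separable residue field extension. It is therefore formally \'etale.

Fix $M\geq1$. Let $Q\subseteq(\Frac A)[\xi]/(\xi^M)$ be the subring of those $\sum a_j\xi^j$ with $\ord_\fp(a_j)\geq-ej$. Taking the constant term gives a surjection $Q\to A_\fp$ with nilpotent kernel. By \eqref{eqn-e}, the homomorphism $\sum D^{(j)}\xi^j$ maps $P$ into $Q$. By formal smoothness, $P\to Q$ extends to a section $A_\fp\to Q$. By formal unramifiedness, this section agrees with $\sum D^{(j)}\xi^j$ as a map to $(\Frac A)[\xi]/(\xi^M)$. Thus $\ord_\fp(D^{(j)}a)\geq-ej$ for all $a\in A_\fp$ and $j<M$.
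\end{proof}

Suppose that $e>0$. Define operators $\delta_j$ on $A/sA$ by
\[\delta_j=\begin{cases}s^{ej}D^{(j)}\bmod s&\text{if }ej\in\Z,\\0&\text{otherwise.}\end{cases}\]
If $e(j+l)$ is an integer but $ej$ is not, then $\lfloor ej\rfloor+\lfloor el\rfloor<e(j+l)$. So Lemma \ref{lemma-poles} and the usual identities for Hasse derivatives give
\begin{equation}\label{eqn-delta}
\delta_d(ab)=\sum_{j+l=d}\delta_j(a)\delta_l(b),\qquad \delta_l\delta_j=\binom{j+l}{j}\delta_{j+l}.
\end{equation}
By construction $\delta_j$ maps $R_N$ into $R_{N-ej}$, which is understood to be zero unless $N-ej$ is a non-negative integer. Hence the $\delta_j$ define an action of the additive group on $\Spec R$. It is trivial on $R_0$. It is nontrivial on $R$, because equality occurs in \eqref{eqn-e}. The next lemma follows the generic orbit of this action out to infinity.

\begin{lemma}\label{lemma-key}
We have $e\leq r$.
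\end{lemma}
\begin{proof}
Suppose that $e>r$. Let $L$ be an algebraic closure of $k(Y)$, and let $p\in Y(L)$ be the geometric generic point. The homomorphism
\[\rho:R\to L[\xi],\qquad \rho(a)=\sum_j\delta_j(a)\xi^j,\]
is injective, as one sees by setting $\xi=0$. It therefore extends to $k(Y)$ and defines a point $q\in Y(L((\xi^{-1})))$. Since $\rho(R_0)\subseteq L$, the image of $q$ in $Z$ is an $L$-point.

Apply the valuative criterion to the proper morphism $E\to Z$. We get a complete discrete valuation ring $\fo$ dominating $L[[\xi^{-1}]]$, with algebraically closed residue field and with fraction field $\Lambda$, over which the image of $q$ in $E$ extends. The torsor $Y\to E$ is trivial over $\fo$, so there is $\lambda\in\Lambda^\times$ with
\[q':=\lambda^{-1}\cdot q\in Y(\fo).\]
Enlarging $\fo$, we fix a root of $\lambda$ so that $\lambda^e$ is defined. Normalise the valuation of $\Lambda$ by $\ord(\xi)=-1$, and put $\nu=-\ord(\lambda)$.

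\emph{Step 1: $\nu>0$.} Choose $a\in R_N$ with $\rho(a)$ nonconstant. Then $N>0$. As $a(q')=\lambda^{-N}\rho(a)$ lies in $\fo$, we get $N\nu\geq\deg\rho(a)>0$.

\emph{Step 2: $\nu\geq1/r$.} Let $\mu_m$ be the stabiliser at the closed point of $q'$, so that $m\leq r$. Let $E^\circ\subseteq E$ be the open substack where the stabilisers are contained in $\mu_m$. It contains the image of $\Spec\fo$. The stabilisers of the tame stack $E^\circ$ act trivially on $\cO(mE)|_{E^\circ}$. So this line bundle descends to a line bundle $\mathcal{M}$ on the coarse space $\bar{E}^\circ$, by \cite[Theorem 10.3]{Alper}.

The coarse space $\bar{E}$ of $E$ is an algebraic space, proper over $Z$. For such spaces the valuative criterion needs no field extension \cite[Tag 0A40]{Stacks}. Thus the image of $q$ extends to $\Spec L[[\xi^{-1}]]\to\bar{E}$. By separatedness this is compatible with $q'$, so it lands in $\bar{E}^\circ$. Trivialise $\mathcal{M}$ over $L[[\xi^{-1}]]$. A point of $Y$ gives a frame of $\cO(E)$, whose $m$-th power is a frame of $\mathcal{M}$. For $q$ this frame is an element $b\in L((\xi^{-1}))^\times$. For $q'$ it is $\lambda^{\pm m}b$, and it is a unit of $\fo$. Hence $m\nu\in\Z$, and Step 1 gives $\nu\geq1/m\geq1/r$.

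\emph{Step 3: flowing back.} Put $\epsilon=-\xi\lambda^{-e}$. By Step 2, $\ord(\epsilon)=e\nu-1>0$. Since $\fo$ is strictly henselian, $q'$ lifts to a chart, giving a homomorphism $A/sA\to\fo$. By \eqref{eqn-delta} and the completeness of $\fo$, the formula
\[a(q'')=\sum_{j\geq0}(\delta_ja)(q')\,\epsilon^j\qquad(a\in A/sA)\]
defines another homomorphism $A/sA\to\fo$, and so a point $q''\in Y(\fo)$. For $a\in R_N$ we compute
\[a(q'')=\lambda^{-N}\sum_{j,l}(\delta_l\delta_ja)(p)\,\xi^l(-\xi)^j=\lambda^{-N}\sum_d(\delta_da)(p)\,(\xi-\xi)^d=\lambda^{-N}a(p).\]
So $q''$ and $\lambda^{-1}\cdot p$ induce the same homomorphism $R\to\Lambda$. This homomorphism is injective, because $\nu\neq0$ makes $\lambda$ transcendental over $L$. As $\Frac R=k(Y)$, both $\Lambda$-points lie over the generic point of $Y$, and they are equal.

Thus $p$ and $\lambda^{-1}\cdot p$ both extend to $\fo$-points of $Y$. The action of $\Gm$ is proper, so $\lambda\in\fo^\times$. This contradicts Step 1.
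\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-translation}]
Lemmas \ref{lemma-poles} and \ref{lemma-key} give the first statement for derivatives in a single coordinate direction, and $D^{(\alpha)}$ is a composite of these. For the second, apply the first to $hs^{-N}$ with $h\in F_N$.
\end{proof}

\section{Affine Case}
We now prove Theorem \ref{thm-point}. The work takes place in one complete local ring.

\begin{situation}\label{sit-point}
In Situation \ref{sit}, let $y\in Y(k)$ be a smooth point of $Y$ with stabiliser $\mu_r$, and let $o\in Z$ be its image. Assume that the $x_i$ vanish at $o$. Write $\fm\subseteq S$ for the ideal of $o$, and $\hat{S}=k[[x_1,\dots,x_n]]$ for the completion. Let $\hat{A}$ be the complete local ring of $B$ at $y$.
\end{situation}

The action of $\mu_r$ gives $\hat{A}$ a $\Z/r$-grading. Since $Y=V(s)$ is smooth at $y$, we can write $\hat{A}=k[[s,t_1,\dots,t_n]]$ with the $t_j$ homogeneous for this grading. Put $J=(t_1,\dots,t_n)$. The function $x_i$ is invariant and vanishes at $y$, so its image $\gamma_i(s)$ in $\hat{A}/J=k[[s]]$ satisfies
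\begin{equation}\label{eqn-gamma}
\gamma_i(s)\in s^rk[[s^r]].
\end{equation}
Set $x_i'=x_i-\gamma_i(s)\in J$.

The matrix $(\partial x_i'/\partial t_j)$ is invertible over $\hat{A}[1/s]$, because $(s,x):B\setminus Y\to\Gm\times\A^n$ is \'etale. So the $x_i'$ generate the maximal ideal of the localisation $\hat{A}_J$, whose completion is $k((s))[[t]]=k((s))[[x']]$. We obtain inclusions
\[k[[s,x']]\subseteq\hat{A}\subseteq k((s))[[x']].\]
Given $a=\sum_{d,\alpha}a_{d,\alpha}s^d(x')^\alpha$ in the largest of these rings, we call $s^d\sum_\alpha a_{d,\alpha}(x')^\alpha$ its \emph{$d$-th component}.

\begin{lemma}\label{lemma-graded}
Every component of an element of $\hat{A}$ lies in $\hat{A}$.
\end{lemma}
\begin{proof}
The operators $s^{r|\alpha|}D^{(\alpha)}$ of Proposition \ref{prop-translation} are continuous for the adic topology at $y$, by the Leibniz rule. So they define a $k[[s]]$-algebra homomorphism
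\[\tau:\hat{A}\to\hat{A}[[\xi_1,\dots,\xi_n]],\qquad\tau(x_i)=x_i+s^r\xi_i.\]
Completing the action map $\Gm\times B\to B$ at $(1,y)$ gives a continuous homomorphism
\[\kappa:\hat{A}\to\hat{A}[[\eta]],\qquad\kappa(s)=(1+\eta)s,\quad\kappa(x_i)=x_i.\]
These reduce to the identity modulo $\xi$ and $\eta$ respectively. By \eqref{eqn-gamma}, the series
\[\theta_i=s^{-r}\big(\gamma_i((1+\eta)s)-\gamma_i(s)\big)\]
lies in $\eta k[[s,\eta]]$. We may thus substitute $\xi=\theta$ in $\tau$ and extend $k[[\eta]]$-linearly, obtaining an endomorphism $\tau_\theta$ of $\hat{A}[[\eta]]$. The composite $\sigma=\tau_\theta\circ\kappa$ is the identity modulo $\eta$, acts on $k[[s]]$ by $s\mapsto(1+\eta)s$, and satisfies
\[\sigma(x_i')=x_i+s^r\theta_i-\gamma_i((1+\eta)s)=x_i'.\]

Write $\sigma=\sum_j\sigma_j\eta^j$, and fix $M\geq1$. The map $\sigma$ extends to $\hat{A}_J$ and fixes generators of its maximal ideal. So the $\sigma_j$ act on
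\[W_M=\hat{A}_J/J^M\hat{A}_J=k((s))[x']/(x')^M\]
and preserve the subring $\hat{A}/J^M\subseteq W_M$. By the formulas above, $\sigma_j$ multiplies the $d$-th component by $\binom{d}{j}$.

Let $a\in\hat{A}/J^M$. Its components with $d\geq0$, as well as their sum, lie in $\hat{A}/J^M$, because $k[[s,x']]\subseteq\hat{A}$. Subtracting that sum, we may assume $a$ has finitely many nonzero components. In any characteristic, the series $(1+\eta)^d$ for $d\in\Z$ are linearly independent over $k$. Hence each component of $a$ is a $k$-linear combination of the $\sigma_j(a)$, and so lies in $\hat{A}/J^M$. The lemma follows, since $\hat{A}=\varprojlim\hat{A}/J^M$.
\end{proof}

For $a\in\hat{A}$, write $\ord_s(a)$ for its $s$-adic order.

\begin{lemma}\label{lemma-formal}
There are $u_1,\dots,u_c\in\hat{S}$, forming part of a coordinate system, and positive integers $w_1,\dots,w_c$, such that
\[\{h\in\hat{S}:\ord_sh(x')\geq N\}=I_N(u,w)\qquad\text{for all }N\geq0.\]
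\end{lemma}
\begin{proof}
By Lemma \ref{lemma-graded}, the components of the $t_j$ lie in $\hat{A}$. They have no constant term in $x'$, so they lie in $J$. Modulo $J^2$, each $t_j$ is a $k((s))$-linear combination of the $x_i'$, and the part involving positive powers of $s$ belongs to $sJ$. Thus the components with $d\leq0$ span the $n$-dimensional vector space $J/(J^2+sJ)$. Choose a basis among them, say
\[t_j'=s^{-w_j}u_j(x'),\qquad w_j\geq0,\quad u_j\in\fm\hat{S},\quad 1\leq j\leq n.\]
Then $\hat{A}=k[[s,t_1',\dots,t_n']]$. The $t_j'$ form a basis of $(J/J^2)[1/s]$ over $k((s))$, so the linear parts of the $u_j$ are independent. Hence $\hat{S}=k[[u_1,\dots,u_n]]$.

The homomorphism $h\mapsto h(x')$ sends $u_j$ to $s^{w_j}t_j'$. So $\ord_sh(x')$ is the least weight of a monomial in $u$ occurring in $h$. It remains to discard those $u_j$ with $w_j=0$.
\end{proof}

Next we undo the translation. Note that the fibres of $f$ are connected by Zariski's connectedness theorem, since the coarse space of $\cX$ is integral, proper and birational over the normal variety $Z$.

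\begin{lemma}\label{lemma-compare}
For all $N\geq0$, we have $F_N\hat{S}=\{h\in\hat{S}:\ord_sh(x')\geq N\}$.
\end{lemma}
\begin{proof}
We claim that the natural map
\begin{equation}\label{eqn-injective}
R\otimes_S\hat{S}=\bigoplus_{N\geq0}F_N\hat{S}/F_{N+1}\hat{S}\longrightarrow\hat{A}/s\hat{A}
\end{equation}
is injective. Put $\hat{Y}=Y\times_Z\Spec\hat{S}$. By flat base change, $R\otimes_S\hat{S}\subseteq H^0(\hat{Y},\cO_{\hat{Y}})$. The noetherian algebraic space $\hat{Y}$ is normal, as $S\to\hat{S}$ is a regular homomorphism. It is connected, being a $\Gm$-torsor over $E\times_Z\Spec\hat{S}$, which is proper over $\hat{S}$ with connected closed fibre. So $\hat{Y}$ is integral. Its global functions therefore inject into its complete local ring at $y$, which is $\hat{A}/s\hat{A}$. This proves the claim.

Let $h\in F_N\hat{S}$. Proposition \ref{prop-translation} and the Leibniz rule give $D^{(\alpha)}h\in F_{N-r|\alpha|}\hat{S}$. By \eqref{eqn-gamma}, every term of the Taylor expansion
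\[h(x')=\sum_\alpha(D^{(\alpha)}h)(x)\,(-\gamma(s))^\alpha\]
is then divisible by $s^N$ in $\hat{A}$. So $\ord_sh(x')\geq N$. Let $b_i$ be the coefficient of $s^r$ in $\gamma_i$. Modulo $s$, the element $s^{-N}h(x')$ is the image under \eqref{eqn-injective} of
\[\sum_{r|\alpha|\leq N}(-b)^\alpha\,[D^{(\alpha)}h]_{N-r|\alpha|},\]
where $[-]_d$ denotes the class in degree $d$. The degree $N$ part of this sum is $[h]_N$. So if $h\notin F_{N+1}\hat{S}$, then $\ord_sh(x')=N$ exactly. As $F_0=S$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-point}]
The stack $\cX$ is normal and irreducible, so $f^{-1}(o)$ is connected as above. It therefore meets only one connected component of $E$. Let $r$ be the largest order of a stabiliser on $f^{-1}(o)$. Remove from $Z$ the images of the other components of $E$, and the image of the closed locus where the stabiliser has order greater than $r$. After shrinking further, we are in Situation \ref{sit-point}.

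By Lemmas \ref{lemma-formal} and \ref{lemma-compare}, we have $F_N\hat{S}=I_N(u,w)$ for all $N$. Here $c\geq1$, since $F_1$ is the ideal of $C$ and so is nonzero. Choose $g_i\in F_{w_i}$ with $g_i\equiv u_i\bmod\fm^2\hat{S}$. Lemma \ref{lemma-coordinates} and faithful flatness give
\begin{equation}\label{eqn-monomial}
F_NS_\fm=I_N(g,w)S_\fm\qquad\text{for all }N.
\end{equation}
Shrink $Z$ so that $g:Z\to\A^c$ is smooth and $V(g)$ is irreducible. Then $B(g,w)$ is a smooth variety with function field $K(s)$. Let $v'$ be the order of vanishing along its divisor $V(s)$. By \eqref{eqn-monomial} and Example \ref{eg-local}, $v$ and $v'$ agree on $S_\fm$. In particular $C=V(g)$. Both valuations satisfy \eqref{eqn-gauss}, so they agree on $K(s)$.

The morphism $\varphi:B\to B(g,w)$ is thus an isomorphism at the generic point of $Y$. It also identifies $B\setminus Y$ with $B_+(g,w)\setminus V(s)$. Now a finite type morphism from a normal noetherian scheme to a regular one is \'etale if it is so at all points of codimension at most one \cite[Tag 0EA4]{Stacks}. Applying this on charts, we find that $\varphi$ is \'etale. It is equivariant and the orbits in $B$ are one-dimensional, so its image misses the fixed locus $V(s,X_1,\dots,X_c)$. Hence the image lies in $B_+(g,w)$, and Lemma \ref{lemma-recognition} applies.
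\end{proof}

\section{Reduction to the Affine Case}
It remains to pass to an arbitrary base and an arbitrary target.

\begin{proof}[Proof of Theorem \ref{thm-main}]
It is enough to show that, smooth-locally on $\cZ$ near each point of $f(E)$, the pair $(\cX,E)$ is isomorphic over the base to some $\Bl(g,w)$ with its exceptional divisor. Indeed, Lemma \ref{lemma-cohomology} then shows that the $\cI_N$ are ideals forming a smooth weighted centre. The tautological equivariant morphism
\[\Spec_{\cX}\bigoplus_{N\in\Z}\cO_{\cX}(-NE)s^{-N}\longrightarrow\Spec_{\cZ}\bigoplus_{N\in\Z}\cI_Ns^{-N}\]
induces the required isomorphism, because it does so locally. So we may assume that $T$ and $\cZ=Z=\Spec S$ are affine.

If $T$ is the spectrum of an algebraically closed field, the result follows from Lemma \ref{lemma-uniformising} and Theorem \ref{thm-point}. In general, this case applies to every geometric fibre of $f$ over $T$. In particular $E$ is uniformising.

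Let $z\in f(E)$ lie over $t\in T$. We may assume that $z$ is closed in its fibre $Z_t$. Fix $N\geq0$. Since $\cX$ is tame and proper over $Z$, the complex $R\Gamma(\cX,\cO(-NE))$ is bounded, with finitely generated cohomology over $S$. Since $\cX$ and $E$ are flat over $T$, base change \cite[Corollary 4.13]{HR} gives
\[R\Gamma(\cX,\cO(-NE))\otimes^L_{\cO_T}k(t)\cong R\Gamma(\cX_t,\cO(-NE_t)).\]
The right side is concentrated in degree zero, by Lemma \ref{lemma-cohomology} applied to the geometric fibre. Localise at $z$ and apply Nakayama's lemma to the top nonzero cohomology group. We find that $H^i(\cX,\cO(-NE))_z=0$ for $i>0$, and hence that
\[H^0(\cX,\cO(-NE))_z\otimes k(t)\cong H^0(\cX_t,\cO(-NE_t))_z.\]
For $N=0$, this shows that $S_z\to H^0(\cX,\cO)_z$ is surjective, again by Nakayama's lemma. It follows that, for every $N$, the ideal $F_N$ generates the corresponding ideal of the fibre at $z$.

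Let $\bar{z}$ be a point over $z$ in the geometric fibre $Z_{\bar{t}}$, with maximal ideal $\bar{\fm}$. Let $w_1,\dots,w_c$ be the weights of the weighted blowup $\cX_{\bar{t}}\to Z_{\bar{t}}$ at $\bar{z}$. For $N\geq1$, the image of $F_N$ spans a subspace of $\bar{\fm}/\bar{\fm}^2$ of dimension $\#\{i:w_i\geq N\}$. Starting with the largest weight, we can thus choose $g_i\in F_{w_i}$ which are linearly independent in $\bar{\fm}/\bar{\fm}^2$. After shrinking $Z$ around $z$, the morphism $g:Z\to\A^c_T$ is smooth.

By Lemma \ref{lemma-coordinates}, the centre of $\cX_{\bar{t}}\to Z_{\bar{t}}$ equals $I_\bullet(g,w)$ in the local ring at $\bar{z}$. So over this local ring, $\varphi:B\to B(g,w)$ is an isomorphism onto $B_+(g,w)$. As $B$ is flat over $T$, the fibrewise criterion shows that $\varphi$ is \'etale at every point over $z$, and these points map to $B_+(g,w)$. The locus in $B$ where one of these two properties fails is closed and $\Gm$-invariant. Its image in $Z$ is closed, since $f$ is proper, and misses $z$. We remove it and apply Lemma \ref{lemma-recognition}.
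\end{proof}

We finish with three consequences. The first describes the exceptional divisor and the derived category of any contraction as in Theorem \ref{thm-main}.

\begin{corollary}
In the setting of Theorem \ref{thm-main}, $f(E)$ is the support of a closed substack $\cC\subseteq\cZ$ which is smooth over $T$, and $E\to\cC$ is a weighted projective bundle with $\cO_{\cX}(E)|_E=\cO_E(-1)$. If $\cZ$ is quasi-compact and $\cC$ is connected, with weights $w_1,\dots,w_c$, then $\Dqc(\cX)$ has a semi-orthogonal decomposition into $\sum w_i-1$ copies of $\Dqc(\cC)$ and one copy of $\Dqc(\cZ)$.
\end{corollary}
\begin{proof}
Take $\cC=V(\cI_1)$. The first statement follows from Example \ref{eg-local}. The weights are locally constant on $\cC$, being determined by the ranks of the $\cI_N/\cI_{N+1}$. By \cite[Theorem 1.1]{Li}, the stated decomposition exists for the blowup of any Koszul-regular weighted centre with constant weights on a quasi-compact stack, and smooth weighted centres are Koszul-regular.
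\end{proof}

\begin{corollary}\label{cor-quotient}
Let a finite group $G$ act on a smooth quasi-projective complex variety $Z'$, and put $Z=Z'/G$. Let $f:\cX\to Z$ be a contraction of a smooth divisor $E$ in a smooth Deligne--Mumford stack, and suppose that $G$ acts freely over $Z\setminus f(E)$. Then there is a $G$-invariant smooth weighted centre $\cI_\bullet$ on $Z'$ such that the coarse space of $\cX$ is the quotient by $G$ of the coarse space of $\Bl_{\cI_\bullet}Z'$.
\end{corollary}
\begin{proof}
The preimage of $Z\setminus f(E)$ in $Z'$ is a finite \'etale cover of $\cX\setminus E$. Let $\cX'$ be the normalisation of $\cX$ in this cover, and let $E'$ be the reduced preimage of $E$. Both are smooth, by Abhyankar's lemma. The natural map $\cX'\to Z'$ is a $G$-equivariant contraction of $E'$. By Theorem \ref{thm-main} it is the blowup of a smooth weighted centre, which is canonical and hence invariant. The quotient of the coarse space of $\cX'$ by $G$ is finite and birational over the normal coarse space of $\cX$, so the two are isomorphic.
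\end{proof}

The last consequence concerns graded rings alone: an isolated singularity never arises as a weighted tangent cone of a smooth point.

\begin{corollary}
Let $Z=\Spec S$ be a smooth variety of positive dimension over an algebraically closed field. Let $S=I_0\supseteq I_1\supseteq\cdots$ be ideals with $I_MI_N\subseteq I_{M+N}$, such that $I_1$ is maximal and $\bigoplus I_N$ is a finitely generated $S$-algebra. If $R=\bigoplus I_N/I_{N+1}$ is a domain and $\Spec R$ is smooth away from its vertex, then $R$ is a polynomial ring.
\end{corollary}
\begin{proof}
Form $\cX$ from the extended Rees algebra of $I_\bullet$, exactly as for a smooth weighted centre. It is proper over $Z$ by \cite[Proposition 1.6.1]{QR}, and $\cX\to Z$ is a contraction of the uniformising divisor $E=V(s)$. Here $Y$ is $\Spec R$ minus its vertex, so $E$ is smooth. Since $R$ is a domain, a nonzero element of $R$ is nonzero on $Y$, and therefore $I_N=F_N$ for all $N$. By the proof of Theorem \ref{thm-point}, we have $I_\bullet=I_\bullet(g,w)$ near $V(I_1)$, for some local coordinates $g$. Hence $R$ is the polynomial ring on the classes of the $g_i$.
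\end{proof}

\end{document}
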